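# Recoil and critical velocity of sine-Gordon kinks at a $\mathcal{PT}$-symmetric defect

Claude

*Autonomous unpublished manuscript*

**Abstract.** The collision of a sine-Gordon (SG) kink with a weak $\mathcal{PT}$-symmetric defect of amplitude $A$ is analyzed in the full field equation, with error estimates. Simulations and a one-variable model have suggested that a transmitted kink only suffers a phase shift. We prove that this fails at order $A^2$. The kink radiates, the defect delivers net energy but no net momentum at this order, and the kink recoils by an explicit amount. It is slowed by the defect used in the earlier simulations and accelerated by a narrow one, from whichever side it arrives. For slow kinks we prove that the velocity is restored up to $O(A^4)$, and we find the critical velocity through order $A^3$. The estimates hold on long finite time intervals that contain the collision.

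## I. Introduction

The discovery that parity-time ($\mathcal{PT}$) symmetric Hamiltonians can have real spectra [1] has led to a large literature on nonlinear waves in media with balanced gain and loss [2]. Klein-Gordon models of this type were introduced in [3], and the spectra of their standing kinks were examined in [4].

Moving SG kinks were studied by Saadatmand, Dmitriev, Borisov and Kevrekidis [5], by simulation and with one collective variable. They found that a kink entering from the gain side passes, that a kink entering from the loss side needs a critical velocity proportional to $A$, and that every transmitted kink recovers its momentum and energy. The same methods later revealed excitation of the internal mode in the $\phi^4$ model [6] and velocity changes in the $\phi^6$ model [7]. In [7] the SG collision is still described as a pure phase shift. We know of no proof of these statements for the field equation.

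Formal perturbation theory for the radiation emitted by fluxons at inhomogeneities is classical [8], and the first-order amplitude computed below is of that type. For a conservative defect it determines the final kink velocity through energy conservation. That argument is unavailable here.

Rigorous kink dynamics under other perturbations was developed by Stuart and by Mashkin [9], and our corrector in Sec. III D is in the spirit of Mashkin's deformed solitary manifold. Removing a kink by a Bäcklund transformation is an idea from the stability theory of the unperturbed equation [10]. We also use Kato's smoothing argument [11].

In this paper we combine these tools with a momentum measured in a locally boosted frame, which is almost conserved. We obtain:

- a relativistic first integral, valid uniformly for slow and fast kinks (Theorem 1);
- a proof of the trapping threshold of [5], with its first nonlinear correction (Theorem 2);
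- the outgoing velocity through order $A^2$, which disproves exact restoration, and the relativistic phase shift (Theorem 3).

Section II presents the model. Section III constructs exact collective variables and derives the first integral. Section IV treats the collision, and Sec. V concludes.

## II. The model

We consider
$$\phi_{tt}-\phi_{xx}+\sin\phi=A\gamma(x)\phi_t. \tag{1}$$
The profile $\gamma$ is smooth, odd and positive for $x<0$. It and each of its derivatives are $O(e^{-|x|})$. This includes the profile of [5],
$$\gamma(x)=e^{-(x+\delta)^2/2}-e^{-(x-\delta)^2/2},\qquad \delta=0.1. \tag{2}$$
The kink always comes from the left, so it meets the gain first if $A>0$ and the loss first if $A<0$. Reflection covers incidence from the right.

Define
$$\Gamma(x)=\int_{-\infty}^x\gamma,\qquad G_j(X)=\frac12\int\frac{\Gamma^j(x)\,dx}{\cosh^2(x-X)},\qquad H(X)=\frac12\int_{-\infty}^XG_2G_1'. \tag{3}$$
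Since
$$G_1'(X)=\tfrac12\int_0^\infty\gamma(x)\,[\operatorname{sech}^2(x-X)-\operatorname{sech}^2(x+X)]\,dx,$$
the functions $\Gamma,G_1,H$ are even, positive and decreasing on $(0,\infty)$, and $G_1''(0)<0$.

A kink with rapidity $\theta$ and position $X$ is the state
$$K_{\theta,X}=(\phi,\phi_t)=(4\arctan e^y,\,-2s\operatorname{sech}y),$$
where $c=\cosh\theta$, $s=\sinh\theta$ and $y=c(x-X)$. The average over its profile is $\langle f\rangle=\frac c2\int f\operatorname{sech}^2y\,dx$.

Let $v=\tanh\theta_0$ be the initial velocity, with $0<v\le\bar v<1$, and let $s_0=\sinh\theta_0$. Put
$$\varepsilon=|A|,\quad \mu=v+\varepsilon,\quad \nu=\varepsilon\mu,\quad \ell=10\ln(1/\varepsilon),\quad w=e^{-|X|/2}.$$
Thus $\varepsilon^2\le\nu\le\mu^2$, and $w=\varepsilon^5$ at $X=\pm\ell$. The initial state is $K_{\theta_0,-\ell}$. The solution is global and smooth, because the nonlinearity has bounded derivatives.

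We write $\|\cdot\|$ for the norm of $\mathcal H=H^1\times L^2$. For $u=(\beta,\xi)$ we also set
$$\|u\|_\pm^2=\int e^{\pm|x|}(\beta^2+\beta_x^2+\xi^2)\,dx.$$
A number $T\ge1$ is fixed arbitrarily. Constants in $O(\cdot)$ and $\lesssim$, and the required smallness of $\varepsilon$, depend only on $\gamma,\bar v,T$ unless stated otherwise.

## III. Collective variable method

### A. Exact collective variables

Put $\alpha=\phi/2$ and $\eta=\phi_t/2$. We define the radiation $u=(\beta,\xi)\in\mathcal H$ and the rapidity $\theta$ by the Bäcklund relations
$$\alpha_x=\xi+P,\qquad \eta=\beta_x+Q. \tag{4}$$
Here and below
$$\begin{aligned}
P&=c\sin\alpha\cos\beta-s\cos\alpha\sin\beta, & m&=c\cos\alpha\cos\beta+s\sin\alpha\sin\beta,\\
Q&=c\cos\alpha\sin\beta-s\sin\alpha\cos\beta, & n&=-c\sin\alpha\sin\beta-s\cos\alpha\cos\beta.
\end{aligned}$$
These functions satisfy
$$\begin{gathered}
P_\alpha=Q_\beta=m,\quad P_\beta=Q_\alpha=n,\quad m_\theta=-n,\\
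m_\alpha=n_\beta=Q_\theta=-P,\quad m_\beta=n_\alpha=P_\theta=-Q,\\
P^2-Q^2=\sin^2\alpha-\sin^2\beta,\\
mP-nQ=\sin\alpha\cos\alpha,\quad mQ-nP=\sin\beta\cos\beta.
\end{gathered}\tag{5}$$
The position $X$ is defined by
$$\int[m+c\operatorname{sgn}(x-X)]\,dx=0. \tag{6}$$
For the kink $K_{\theta,X}$ these relations hold with $u=0$, and the coefficients become
$$P_0=c\operatorname{sech}y,\quad Q_0=-s\operatorname{sech}y,\quad m_0=-c\tanh y,\quad n_0=s\tanh y.$$

We first solve an auxiliary problem. For $h\in L^2$, the equation $r_x+m_0r-P_0\lambda=h$ has exactly one solution $(r,\lambda)\in H^1\times\mathbb R$, given by
$$\lambda=-\tfrac12\int h\operatorname{sech}y\,dx,\qquad (r\operatorname{sech}y)_x=(h+\lambda P_0)\operatorname{sech}y. \tag{7}$$
Indeed, integrating from $\pm\infty$ when $\pm y>0$ expresses $r$ through $h+\lambda P_0$ with a kernel bounded by $2e^{-|x-x'|}$.

Set $Rh=(r,\,Q_0\lambda-n_0r)$. The operator $R:L^2\to\mathcal H$ and its derivatives in $\theta,X$ are uniformly bounded for bounded $\theta$. Moreover $|\lambda|\lesssim w\|e^{|x|/2}h\|_{L^2}$ and $\|e^{|x|/2}P_0\|_{L^2}\lesssim1/w$. Hence, uniformly in $X$,
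$$\|Rh\|_+\lesssim\|e^{|x|/2}h\|_{L^2}. \tag{8}$$

**Lemma 1.** *In a uniform $\mathcal H$-neighborhood of the kinks of bounded rapidity, (4) and (6) define smooth coordinates $(u,\theta,X)$, and*
$$\|(\phi,\phi_t)-K_{\theta,X}\|\lesssim\|u\|. \tag{9}$$
*The energy and momentum of the field are exactly $8c+E_r$ and $8s+\Pi_r$, where*
$$E_r=2\int(\xi^2+\beta_x^2+\sin^2\beta)\,dx,\qquad \Pi_r=-4\int\xi\beta_x\,dx.$$

*Proof.* At a kink, the linearization of the second relation (4) in $(\beta,\theta)$ is the operator inverted in (7). The implicit function theorem gives $\beta$ and $\theta$, and the first relation gives $\xi$. The position $X=(2c)^{-1}\int(m+c\operatorname{sgn}x)\,dx$ is smooth, since the integrand is a smooth $L^1$-valued function of the state.

The differential of this coordinate map at a kink is invertible. Given the variations of $u,\theta,X$, the first relation prescribes $\delta\alpha_x+c\tanh y\,\delta\alpha\in L^2$. This determines $\delta\alpha\in H^1$ up to a multiple of $\operatorname{sech}y$, which is fixed by $2c\,\delta X=-\int(P_0\delta\alpha+Q_0\delta\beta)$. The second relation then gives $\delta\eta$. The inverse function theorem yields (9), uniformly by translation invariance.

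Finally, let $e=\frac12(\phi_t^2+\phi_x^2)+1-\cos\phi$ and $p=-\phi_t\phi_x$. By (4) and (5), these exceed the densities of $E_r$ and $\Pi_r$ by $-4m_x$ and $4n_x$. The integrals of these two terms are $8c$ and $8s$. ∎

Now let $r=\beta_t-\xi$ and $h=A\gamma\eta$, so that (1) reads $\eta_t=\alpha_{xx}-\sin\alpha\cos\alpha+h$. Differentiating (4) in time gives
$$\begin{aligned}
r_x&=m(P-r)-nQ-\sin\alpha\cos\alpha+h+P\dot\theta,\\
\xi_t&=\beta_{xx}+n(P-r)-mQ+Q\dot\theta.
\end{aligned}$$
Also $m_t=n_x-Qr-n\dot\theta$. With (5) and (6) we obtain the exact system
$$\begin{gathered}
r_x+mr-P\dot\theta=h,\\
\beta_t=\xi+r,\qquad \xi_t=\beta_{xx}-\sin\beta\cos\beta+Q\dot\theta-nr,\\
2c\dot X=2s-\int Qr\,dx-\dot\theta\int(n-s\operatorname{sgn}y)\,dx.
\end{gathered}\tag{10}$$
For $A=0$ it gives $\dot\theta=0$ and $\dot X=\tanh\theta$, whatever radiation is present. Thus $\tanh\theta$ is the intrinsic velocity of the kink.

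### B. Boosted momentum

Let $Z=\frac12(\phi_t^2-\phi_x^2)+1-\cos\phi$. The local balance laws of (1) are
$$e_t+p_x=A\gamma\phi_t^2,\qquad p_t+(\phi_t^2-Z)_x=A\gamma p.$$
Define
$$J=\int[\,p\cosh(A\Gamma)-e\sinh(A\Gamma)\,]\,dx.$$
On integration by parts, the terms containing $p$ and $\phi_t^2$ cancel:
$$\dot J=-A\int\gamma\sinh(A\Gamma)\,Z\,dx. \tag{11}$$
The weight is of order $A^2$. In addition, $Z$ vanishes on every moving kink, since (4) and (5) give
$$Z=4(Q\beta_x-P\xi)+2(\beta_x^2-\xi^2+\sin^2\beta). \tag{12}$$

### C. A linear estimate

An energy estimate alone allows growth like $e^{C\varepsilon t}$, while a nearly critical collision lasts a time of order $\varepsilon^{-2}$. We therefore use the fact that radiation leaves the defect. Let $L(\beta,\xi)=(\xi,\beta_{xx}-\beta)$, which generates a unitary group on $\mathcal H$.

**Lemma 2.** *Let $\tau\ge1$, and let $z_t=Lz+f+g$ on an interval that starts at $t_0$ and has length at most $\tau$. Then*
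$$\sup\|z\|+\tau^{-1/4}\big\|\|z\|_-\big\|_{L^2_t}\lesssim\|z(t_0)\|+\int\|f\|\,dt+\tau^{1/4}\big\|\|g\|_+\big\|_{L^2_t}.$$

*Proof.* First take $t_0=0$, $z(0)=0$ and $f=0$, and extend $g=(g_1,g_2)$ by zero. Apply the Laplace transform on the line $\operatorname{Re}\Lambda=1/\tau$. Let $\mathcal K=e^{-\varrho|x|}/(2\varrho)$, where $\varrho=\sqrt{1+\Lambda^2}$ and $\operatorname{Re}\varrho>0$. The transforms satisfy
$$\begin{aligned}
z_1&=\mathcal K*(\Lambda g_1+g_2),\\
\partial_xz_1&=\Lambda\mathcal K*\partial_xg_1+\mathcal K_x*g_2,\\
z_2&=\mathcal K_x*\partial_xg_1-\mathcal K*g_1+\Lambda\mathcal K*g_2.
\end{aligned}$$
Since $|\varrho|^2=|\Lambda-i||\Lambda+i|\gtrsim(1+|\Lambda|)^2/\tau$, all these kernels are $O(\tau^{1/2})$ in $L^\infty$. The plus norm controls $L^1$, and $L^\infty$ controls the minus norm. Plancherel's theorem therefore gives
$$\big\|\|z\|_-\big\|_{L^2_t}\lesssim\tau^{1/2}\big\|\|g\|_+\big\|_{L^2_t}.$$
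The bound on $\sup\|z\|$ follows from $\frac d{dt}\|z\|^2\le2\|z\|_-\|g\|_+$.

For a free wave $z=e^{tL}z_0$, take $g=e^{-|x|}z$. Then $\|g\|_+\lesssim\|z\|_-$ and $(z,g)_{\mathcal H}\ge\frac12\|z\|_-^2$. By the case just proved,
$$\tfrac12\int\|z\|_-^2\,dt\le\|z_0\|\,\Big\|\int e^{-tL}g\,dt\Big\|\lesssim\tau^{1/4}\|z_0\|\,\big\|\|z\|_-\big\|_{L^2_t}.$$
The term $f$ is covered by Duhamel's formula and Minkowski's inequality. ∎

### D. First integral of the kink motion

**Theorem 1.** *For small $\varepsilon$ the variables $(u,\theta,X)$ exist for $0\le t\le T/\nu$. On this interval*
$$\|u\|\lesssim\varepsilon|s|w+\nu\mu, \tag{13}$$
$$\dot X=\tanh\theta+O(\nu|s|w+\nu\|u\|), \tag{14}$$
$$\langle\sinh(\theta-A\Gamma)\rangle+\frac{\Pi_r}8=s_0+A^3\Big[H(X)-\frac{G_3(X)}6\Big]+O(\varepsilon w\|u\|+\varepsilon^3\mu). \tag{15}$$
*In particular, whenever $X\ge\ell$,*
$$\tanh\theta=v+O(\varepsilon^2\mu^4+\varepsilon^3\mu). \tag{16}$$

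*Proof.* Let $\bar c=(1-\bar v^2)^{-1/2}$. We work on the largest initial part of $[0,T/\nu]$ on which
$$|\theta-\theta_0|\le(\Gamma(0)+1)\varepsilon,\qquad \|u\|\le\nu^{1/2},\qquad \int_0^t|s|w\,dt'\le5\bar c. \tag{17}$$
There $|s|+\|u\|\lesssim\mu$. We prove (13)–(15) and then improve each inequality in (17).

*Step 1: reduction of (10).* By (4) and (9), $h=h_0+h_1+O_{L^2}(\nu\|u\|)$, where
$$h_0=-As\gamma\operatorname{sech}y,\qquad h_1=A\gamma(\beta_x+c\cos\alpha\sin\beta).$$
Thus $\|h\|_{L^2}\lesssim\varepsilon(|s|w+\|u\|)\lesssim\nu$.

The differences $m-m_0$ and $n-n_0$ are $O(\|u\|)$ in $L^1\cap L^\infty$. The differences $P-P_0$ and $Q-Q_0$ are $O(\|u\|)$ in $L^2$. Hence $(r,\dot\theta)$ differs from the solution (7) by $O(\|u\|\|h\|_{L^2})$ in $H^1\times\mathbb R$.

Let $(r_0,\lambda_0)$ be the solution (7) for $h_0$, so that
$$\lambda_0=A\langle\gamma\rangle\tanh\theta,\qquad (r_0\operatorname{sech}y)_x=-As(\gamma-\langle\gamma\rangle)\operatorname{sech}^2y. \tag{18}$$
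With $F(\theta,X)=Rh_0$, we obtain
$$u_t=Lu+F+Rh_1+O(\nu\|u\|),\qquad (r,\dot\theta)=(r_0,\lambda_0)+O(\varepsilon\|u\|). \tag{19}$$
The cubic term $\beta-\sin\beta\cos\beta$ is included in the remainder, because $\|u\|^2\le\nu$. The last equation of (10) gives (14), since $\int(n_0-s\operatorname{sgn}y)\,dx=0$.

*Step 2: the radiation.* The function $F$ is $As$ times an $\mathcal H$-valued function which, with all its derivatives in $\theta,X$, is $O(w)$. Its second component has a further factor $s$. For $D=\tanh\theta\,\partial_X+\lambda_0\partial_\theta$ it follows that $\|D^jF\|\lesssim\varepsilon\mu^j|s|w$.

The inverse $L^{-1}(f_1,f_2)=(-(1-\partial_x^2)^{-1}f_2,\,f_1)$ is bounded on $\mathcal H$. Introduce the corrector
$$U=(U_1,U_2)=-L^{-1}F-L^{-2}DF.$$
It satisfies $LU+F-DU=L^{-2}D^2F$ and
$$\|U\|\lesssim\varepsilon|s|w,\qquad \|U_1\|_{H^1}\lesssim\nu|s|w,\qquad \|U_\theta\|+\|U_X\|\lesssim\varepsilon.$$
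By (14) and (19), $\dot U-DU=O(\nu\|u\|+\nu\mu|s|w)$.

Put $z=u-U$. Replacing $\beta$ by $z_1$ in $h_1$ costs $O(\varepsilon\nu|s|w)$. Using (8), we find
$$z_t=Lz+f+g,\qquad \|f\|\lesssim\nu\|z\|+\nu\mu|s|w,\qquad \|g\|_+\lesssim\varepsilon\|z\|_-.$$
Apply Lemma 2 with $\tau=\kappa/\nu$. Since $\nu\tau=\kappa$ and $\varepsilon\tau^{1/2}\le\kappa^{1/2}$, the terms containing $z$ on the right are absorbed for a small fixed $\kappa$. On each such interval, therefore, $\sup\|z\|\lesssim\|z(t_0)\|+\nu\mu$.

There are at most $1+T/\kappa$ intervals, and $\|z(0)\|\lesssim\varepsilon^5\nu$. Hence $\|z\|\lesssim\nu\mu$. This proves (13), and also
$$\|u\|\lesssim\nu,\qquad \|\beta\|_{H^1}\lesssim\nu\mu,\qquad \int\|u\|\,dt\lesssim\mu. \tag{20}$$

*Step 3: integration of (11).* Let $\zeta=\gamma\sinh(A\Gamma)/A=\gamma\Gamma+O(\varepsilon^2e^{-|x|})$. By (12), (19) and $\xi=\beta_t-r$,
$$-A^{-2}\dot J=4\int\zeta\,(Q_0\beta_x-P_0\beta_t+P_0r_0)\,dx+O(\varepsilon\|u\|).$$
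By (17) and (20), the time integral of the remainder is $O(\nu)$, and that of the first term is $O(\nu\mu)$. The second term also contributes $O(\nu\mu)$ after integration by parts in time, because $\|\zeta\,\partial_tP_0\|_{L^2}\lesssim(|s|+\|u\|)w$.

For the third term, write $\gamma\Gamma=(\Gamma^2/2)'$ and use (18):
$$\int\gamma\Gamma P_0r_0\,dx=As\big(\langle\Gamma^2\gamma\rangle-\langle\Gamma^2\rangle\langle\gamma\rangle\big)=As\big[\tfrac13G_3'-G_2G_1'+O(\mu^2w)\big].$$
By (14), $s=\dot X+O(\mu^2|s|+\nu\|u\|)$. Since $J(0)=8s_0+O(\varepsilon^6)$, we get
$$J/8=s_0+A^3(H-G_3/6)+O(\varepsilon^3\mu).$$

On the other hand, $\int p\,dx=8s+\Pi_r$, and the weights $\cosh(A\Gamma)-1$ and $\sinh(A\Gamma)$ are $O(\varepsilon e^{-|x|})$. So (9) gives
$$J=8\langle\sinh(\theta-A\Gamma)\rangle+\Pi_r+O(\varepsilon w\|u\|+\varepsilon\|u\|^2).$$
This proves (15).

*Step 4: improvement of (17).* The second inequality is improved by (20). Since $|\Pi_r|\le2\|u\|^2$, Eq. (15) gives $|\theta-\theta_0|\le\Gamma(0)\varepsilon+O(\varepsilon^2)$, which improves the first. For the third there are two cases.

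*Fast case:* $\theta_0\ge(\Gamma(0)+2)\varepsilon$. Then $s\gtrsim\mu$ and $\dot X=(1+O(\varepsilon))\tanh\theta$. As $\int w\,dX=4$, we have $\int|s|w\,dt\le4\bar c+O(\varepsilon)$.

*Slow case:* $\theta_0<(\Gamma(0)+2)\varepsilon$, so that $\mu\lesssim\varepsilon$. Then
$$\langle\sinh(\theta-A\Gamma)\rangle=s-AG_1-\tfrac16A^3G_3+O(\varepsilon^2|s|+\varepsilon^5).$$
The terms with $G_3$ cancel in (15). By (13) and (14), both $s$ and $\dot X$ are of the form
$$(1+O(\varepsilon^2))\,Y(X)+O(\varepsilon^4),\qquad Y=s_0+AG_1+A^3H. \tag{21}$$
Thus $|s|=\dot X\operatorname{sgn}Y(X)+O(\varepsilon^3)$. Substitution of $X$ for $t$ gives $\int|s|w\,dt\le4+O(\varepsilon)$.

By continuity and (9), the estimates hold on all of $[0,T/\nu]$. Equation (16) follows from (13) and (15) with $w\le\varepsilon^5$. ∎

## IV. Kink-defect interaction

### A. Critical kink velocity

**Theorem 2.** *Let*
$$V_c=a_1\varepsilon+a_3\varepsilon^3,\qquad a_1=G_1(0),\qquad a_3=\frac12\int_{-\infty}^0G_2G_1'\,dX-\frac{a_1^3}2. \tag{22}$$
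*Fix $d>0$, and let $\varepsilon$ be small, depending also on $d$.*

1. *If $A<0$ and $v\le V_c-d\varepsilon^3$, the kink stays on the loss side: $X(t)<0$ for $t\le T\varepsilon^{-2}$.*
2. *If $A<0$ and $v\ge V_c+d\varepsilon^3$, the kink reaches $X=\ell$ by the time $C/\nu$, where $C=C(\gamma,\bar v,d)$.*
3. *If $A>0$ and $v\ge\varepsilon^{3/2}$, the kink reaches $X=\ell$ by the time $1/\nu$.*

*A transmitted kink with $v=O(\varepsilon)$ leaves with velocity $v+O(\varepsilon^4)$.*

*Proof.* In the fast case $\dot X\gtrsim\mu$, so the crossing takes a time $O(\ell/\mu)\ll1/\nu$. It remains to consider the slow case, which contains all velocities in part 1. There Theorem 1 covers any fixed multiple of $\varepsilon^{-2}$, and (21) applies.

If $A>0$, then $Y\ge v$. Hence $\dot X\ge v/2$, and the crossing time is at most $4\ell\varepsilon^{-3/2}\ll1/\nu$.

If $A<0$, then $Y(0)=s_0-a_1\varepsilon-H(0)\varepsilon^3$. This increases with $v$ at a rate at least one. It is $O(\varepsilon^5)$ at $v=V_c$, since $s_0=v+v^3/2+O(v^5)$.

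In part 1, therefore, $Y(0)\le-d\varepsilon^3/2$. Then (21) would give $\dot X<0$ at the first arrival at $X=0$, which is impossible.

In part 2, the properties of $G_1$ and $H$ give
$$Y(X)\ge\tfrac12d\varepsilon^3+C_0\varepsilon\min(X^2,1),\qquad C_0=C_0(\gamma)>0.$$
So $\dot X\ge Y/2$, and the crossing time is at most
$$2\int_{-\ell}^{\ell}\frac{dX}{Y}\le C_1\big(d^{-1/2}\varepsilon^{-2}+\ell/\varepsilon\big).$$
The constant $C_1$ depends only on $\gamma$, so $T$ can be chosen in advance to cover this time. The last assertion is (16). ∎

The term $a_1\varepsilon$ is the collective variable threshold of [5]. Theorem 2 shows that it has no quadratic correction. From $G_1^2\le G_2\le\Gamma(0)G_1$ we obtain
$$-\tfrac13a_1^3\le a_3\le\tfrac14a_1^2\,(\Gamma(0)-2a_1).$$
For the profile (2),
$$\Gamma(x)=\int_{-\delta}^{\delta}e^{-(x+x')^2/2}dx'\ge\Gamma(0)e^{-x^2/2}.$$
Jensen's inequality then gives $a_1\ge\Gamma(0)e^{-\pi^2/24}>\Gamma(0)/2$. Hence $a_3<0$, and the threshold lies below the straight line $a_1\varepsilon$.

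### B. Kink's recoil and phase shift

Let $\hat f(k)=\int e^{-ikx}f\,dx$ and $\omega=\sqrt{1+k^2}$. Define
$$\begin{pmatrix}W_E\\W_P\end{pmatrix}=\frac{\pi}{v^2}\int_{-\infty}^{\infty}\begin{pmatrix}1\\k/\omega\end{pmatrix}\Big|\hat\gamma\Big(\frac\omega v-k\Big)\Big|^2\operatorname{sech}^2\frac{\pi\omega}{2s_0}\,dk. \tag{23}$$
Since $\hat\gamma$ is analytic and not identically zero, $W_E>|W_P|$.

**Theorem 3.** *Fix $v\in(0,1)$, allow constants to depend on $v$, and let $t_1=2\ell/v$. For either sign of $A$, at the time $t_1$,*
$$E_r=A^2W_E+O(\varepsilon^3\ell),\qquad \Pi_r=A^2W_P+O(\varepsilon^3\ell), \tag{24}$$
*and the phase shift is*
$$X(t_1)-\ell=A\,\frac{1-v^2}{v}\int\Gamma\,dx+O(\varepsilon^2\ell). \tag{25}$$
*For $t_1\le t\le T/\varepsilon$, both $\tanh\theta$ and $\dot X$ equal*
$$v-\frac{A^2}{8}(1-v^2)^{3/2}\,W_P+O(\varepsilon^3\ell). \tag{26}$$

*Proof.* By Theorem 1, for $t\le t_1$ we have $\|u\|+|\theta-\theta_0|\lesssim\varepsilon$ and $X=vt-\ell+O(\varepsilon\ell)$. Duhamel's formula for (19) gives
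$$u(t_1)=\int_{-\infty}^{\infty}e^{(t_1-t)L}F(\theta_0,vt-\ell)\,dt+O(\varepsilon^2\ell). \tag{27}$$

*Radiation.* For $b=\hat\xi-i\omega\hat\beta$, Plancherel's theorem gives
$$E_r=\frac1\pi\int|b|^2dk+O(\|u\|^4),\qquad \Pi_r=\frac1\pi\int\frac k\omega|b|^2dk.$$
The main term of (27) is governed by $b_t=-i\omega b+\hat F_2-i\omega\hat F_1$. Here $F_1=r_0$ and $F_2=-s(\lambda_0\operatorname{sech}y+r_0\tanh y)$, with $\theta=\theta_0$.

Put
$$k'=ck-s\omega,\qquad \omega'=c\omega-sk,\qquad \chi=\frac{i\tanh y-k'}{\omega'}.$$
The identities $c+kk'=\omega\omega'$ and $k-ck'=s\omega'$ imply
$$-\chi_x+(ik-c\tanh y)\chi=-i\omega-s\tanh y,\qquad \int e^{-ikx}(c\chi-s)\operatorname{sech}y\,dx=0.$$
Multiplying $h_0=\partial_xr_0+m_0r_0-P_0\lambda_0$ by $e^{-ikx}\chi$ and integrating, we get
$$\hat F_2-i\omega\hat F_1=\int e^{-ikx}\chi h_0\,dx.$$

Shift time so that $y=cx-st$, and use $(x,y)$ as integration variables. Up to a phase, the amplitude of the main term of (27) is
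$$\iint e^{i(\omega t-kx)}\chi h_0\,dx\,dt=-A\,\hat\gamma\Big(k-\frac\omega v\Big)\int e^{-i\omega y/s}\chi\operatorname{sech}y\,dy.$$
The last integral equals
$$\frac{\omega/s-k'}{\omega'}\,\pi\operatorname{sech}\frac{\pi\omega}{2s}=\frac\pi v\operatorname{sech}\frac{\pi\omega}{2s}.$$
This proves (24).

*Recoil.* At $t_1$ we have $w\lesssim\varepsilon^5$, so (15) reduces to
$$8(s-s_0)+\Pi_r=O(\varepsilon^3).$$
Since $d\tanh\theta/ds=c^{-3}$, this gives (26) for $\tanh\theta(t_1)$.

For later times, multiply the first equation of (10) by $\rho=\exp\int_X^xm$ and integrate. We have $\rho\lesssim e^{-3|x-X|/4}$ and $\int\rho P\,dx=2+O(\varepsilon)$. Hence
$$|\dot\theta|\lesssim\int\rho|h|\,dx\lesssim\varepsilon w,$$
and $\theta$ changes by only $O(\varepsilon^6)$ after $t_1$.

For these times also $\|h\|_{L^2}\lesssim\varepsilon^2$. By (8), the solution (7) contributes $O(\varepsilon w)$ to $\int Q_0r\,dx$. The other corrections in the last equation of (10) are $O(\|u\|\|h\|_{L^2})$. Thus $\dot X=\tanh\theta+O(\varepsilon^3)$.

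*Phase shift.* Equation (15) gives $\theta=\theta_0+A\langle\Gamma\rangle+O(\varepsilon^2)$. By (10) and (18),
$$\dot X=v+A(1-v^2)\langle\Gamma\rangle+Av^2\langle(x-X)\gamma\rangle+O(\varepsilon^2).$$
We may integrate along the free trajectory, with error $O(\varepsilon^2\ell)$. The integrals of the two averages over $X$ are $\int\Gamma\,dx$ and $0$. This proves (25). ∎

By Lemma 1, the energy of the whole field increases in the collision by $A^2(W_E-vW_P)+O(\varepsilon^3\ell)$. The coefficient is positive for every profile and every $v$, although gain and loss are balanced.

At first order in $A$, the phase shift formula of [5] gives $Av^{-1}(1-v^2)^{-1/2}\int\Gamma\,dx$. This agrees with (25) as $v\to0$, but is too large by the factor $(1-v^2)^{-3/2}$.

### C. Direction of the recoil

**Corollary.** *For the defect (2), $W_P>0$ for every $v\in[0.05,1)$, so for small $A\ne0$ the kink leaves more slowly than it arrived. For any profile and any fixed $v$, the narrowed defect $\gamma(x/a)$ has $W_P<0$ when $a>0$ is small enough, so the kink leaves faster.*

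*Proof.* For the narrowed defect, dominated convergence gives
$$\lim_{a\to0}a^{-4}W_P=-\frac{2\pi}{v^3}\Big(\int x\gamma\,dx\Big)^2\int k^2\operatorname{sech}^2\frac{\pi\omega}{2s_0}\,dk<0.$$

For the defect (2),
$$|\hat\gamma(q)|^2=8\pi\delta^2q^2e^{-q^2}S(q),\qquad S(q)=\frac{\sin^2\delta q}{(\delta q)^2}.$$
First replace $S$ by $1$. For $k>0$ put $q_\pm=\omega/v\pm k$. Then $q_+q_->1$, so
$$q_+^2-q_-^2=2q_+q_-\sinh\ln(q_+/q_-)>2\ln(q_+/q_-).$$
This says that $q_-^2e^{-q_-^2}>q_+^2e^{-q_+^2}$. Each forward wave thus outweighs the corresponding backward wave, and the integral with $S=1$ is positive.

To restore $S$, write $\theta,s,c$ for the initial values and substitute $k=\sinh(\theta\pm\sigma)$. With $q=\cosh\sigma/s$,
$$W_P=\frac\pi{v^2}\int_0^\infty|\hat\gamma(q)|^2N(\sigma)\,d\sigma,$$
where
$$N(\sigma)=j(\sigma+\theta)-j(\sigma-\theta),\qquad j(\sigma)=\sinh\sigma\,\operatorname{sech}^2\frac{\pi\cosh\sigma}{2s}.$$
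For $\sigma\le\theta$ we have $N>0$. The function $j$ is strictly log-concave on $(0,\infty)$, so $j(\sigma+\theta)/j(\sigma-\theta)$ decreases for $\sigma>\theta$. Hence $N$ changes sign at most once.

It does so at some $q_*<23$. Indeed, at $q=23$ the bounds $s\ge v\ge0.05$ give
$$\sinh\sigma>11s,\qquad \sinh(\sigma+\theta)\le23se^{s},$$
$$\sinh(\sigma+\theta)\sinh(\sigma-\theta)=s^2(q^2-v^{-2})\ge129s^2.$$
Therefore
$$\frac{j(\sigma+\theta)}{j(\sigma-\theta)}\le\frac{529e^{2s}}{129}\cdot4e^{-2\pi\sinh\sigma}<17e^{-67s}<1.$$

The function $S$ decreases on $(0,10\pi)$, and beyond that interval $S\le\pi^{-2}<S(23)$. Consequently $(S(q)-S(q_*))N\ge0$ everywhere. So $W_P$ is at least $S(q_*)>0$ times the positive integral with $S=1$. ∎

The argument of $\hat\gamma$ in (23) is at least $1/s_0$. For the defect (2), the coefficients $W_E$ and $W_P$ therefore contain the factor $e^{-1/s_0^2}$, which equals $e^{-99}$ at $v=0.1$. Together with (16), this is consistent with the elastic appearance of the slow collisions shown in [5].

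## V. Conclusions

The interaction of an SG kink with a weak $\mathcal{PT}$-symmetric defect was described at the level of the field equation.

The collective variable picture of [5] is correct at leading order for slow kinks. Their velocity is restored up to $O(A^4)$, and the critical velocity is (22), with error $o(|A|^3)$.

At every fixed velocity, however, the collision is inelastic. The defect supplies energy of order $A^2$ and no momentum of that order, so the kink recoils against its radiation according to (26). The sign of the recoil depends on the shape of the defect and not on the side of incidence.

The results cover small $A$ and times up to any fixed multiple of $[\,|A|(v+|A|)\,]^{-1}$. We have not proved that trapping lasts forever. This is a separate question, since [4] leaves open a growth rate of order $A^3$ for a standing kink on the loss side. Breathers were not considered. The identity (11) holds with any on-site potential in place of $1-\cos\phi$, so it may also be useful for the models of [6, 7].
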